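\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ball}{\mathfrak B}
\newcommand{\Sh}{\mathfrak S}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

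\begin{document}

\title[A no-go theorem for random fuzzy geometries]{Random fuzzy geometries are
crumpled or frozen: a no-go theorem for the continuum limit of polynomial
spectral actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random fuzzy geometry is a spectral triple over $M_N(\C)$ whose Dirac operator
is drawn with weight $\exp(-\Tr f(D))$, for a polynomial $f$. Since the
simulations of Barrett and Glaser, the hope has been that a manifold emerges at
large $N$ when the couplings are tuned to a phase transition. We prove that this
does not happen. In every signature $(p,q)\neq(0,2)$ with $p+q\geq2$, and for
arbitrary $N$-dependent $f$ of bounded degree, the geometry is with probability at
least $1-\ee^{-N}$ either \emph{frozen} (the spectrum clusters at finitely many
points) or \emph{crumpled} (a quantum expander, with Connes diameter of order
$\log N$ cutoff lengths and no non-trivial Gromov--Hausdorff limit). At fixed
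couplings, critical ones included, it is always crumpled. Fermions of any mass are
allowed. Variants cover degrees growing like a small power of $N$ and multi-trace
spectral actions. Finally, for the quartic $(2,0)$ model we show by free
probability that the limiting Dirac spectrum has positive lower density at zero
whenever the order parameter vanishes. This rules out the two-dimensional Weyl law
that simulations suggested at a continuous transition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A sum over geometries is a contest between an action and an entropy. That smooth
spaces occur among the summands says little about the outcome. Euclidean dynamical
triangulations are the familiar example: good approximations of manifolds are
present in the ensemble, and yet in four dimensions one observes crumpled spaces
and branched polymers \cite{ADJ}. Every new model of quantum gravity faces the same
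question, namely whether its couplings can be tuned so that a \emph{typical} sample
is an extended space.

Noncommutative geometry offers a model without a lattice. The metric is carried by
a Dirac operator $D$ \cite{Connes}, and the action is a function of its spectrum
\cite{CC}. Barrett \cite{Barrett} classified the Dirac operators of \emph{fuzzy
geometries}, the real spectral triples with algebra $M_N(\C)$ and a Clifford module
of signature $(p,q)$. They form a finite-dimensional vector space $\mathcal M$,
which in suitable signatures contains the fuzzy sphere. Hence
\begin{equation}\label{eq:Z}
\mathcal Z=\int_{\mathcal M}\ee^{-\Tr f(D)}\dd D
\end{equation}
is a well-defined path integral for any confining polynomial $f$. Barrett and
Glaser \cite{BG} simulated it for $f(x)=gx^2+x^4$. They found phase transitions,
near which the eigenvalue density resembles that of a surface. Glaser
\cite{Glaser} gave evidence that the $(2,0)$ transition is of second order, and
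\cite{BDG} compared the critical spectra with that of the fuzzy sphere. Whether
some choice of $f$ and of $(p,q)$ yields a continuum limit has since been a central
question of the subject.

Our starting point is the work of P\'erez-S\'anchez \cite{Perez}, who expanded
\eqref{eq:Z} into bi-tracial multimatrix models, including the Riemannian and
Lorentzian ones in dimension $d=p+q=4$, and proposed free probability as a route to
their large-$N$ limit. The quartic one-matrix cases $d=1$ are by now understood
analytically \cite{KP21,DG,Bukor}, and have been coupled to fermions \cite{KPV}.
For $d\geq2$ one mainly has simulations, formal expansions and bootstrap bounds;
see the reviews \cite{HKPV,KP25}. The transitions occur where the action is not
convex, and little is known about non-convex multimatrix models in general
\cite{GMS}. We know of no earlier result on the metric of a sample of
\eqref{eq:Z}.

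This paper answers the question in the negative, without solving the models. We ask
only two things of a continuum limit. The spectrum, in units of the cutoff
$\|D\|$, should not collapse to finitely many points. And some observable should
vary slowly on the cutoff length $1/\|D\|$. The main result, Theorem
\ref{thm:main}, says that these two properties exclude each other in a random fuzzy
geometry. Its constants depend on the degree of $f$ but \emph{not on the
coefficients}, so it applies at critical and multicritical points, in every
double-scaling limit, and at any temperature. The only exceptional signature with
$d\geq 2$ is $(0,2)$, and there the statement does fail. Double-scaling limits of
the \emph{Feynman diagrams} of these models \cite{HKP} are a different matter and
are not affected.

The proof looks at each dyadic range of $\|D\|$ separately. If $f$ varies much on
that range, the eigenvalues fall into its wells. If it varies little, entropy
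forbids the matrices that parametrize $D$ to share an almost invariant subspace.
The second step builds on Voiculescu's way of bounding volumes of almost reducible
matrix tuples \cite{Voi}; see also Dabrowski's Poincar\'e inequality \cite{Dab}.
Those arguments see subspaces of dimension proportional to $N$. To reach all
dimensions we compare the interacting measure with its low-rank translates. The
outcome is an interacting counterpart of the theorem that independent Haar
unitaries are quantum expanders \cite{Hastings,Pisier}.

The paper is organized as follows. Section \ref{sec:metric} introduces the
ensembles and their metric. Section \ref{sec:estimates} contains the two basic
estimates, and Section \ref{sec:main} the no-go theorem. In Section
\ref{sec:fixed} we show that at fixed couplings the geometry is crumpled and that
no large-$N$ limit is commutative. Section \ref{sec:beyond} treats growing degrees
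and products of traces. Section \ref{sec:weyl} turns to the spectrum itself and
excludes the two-dimensional Weyl law in the symmetric phase of the $(2,0)$ model,
uniformly up to the transition. Conclusions and an outlook follow. The free
probabilistic computation is in Appendix \ref{sec:app}.

\section{Fuzzy geometries as metric spaces}\label{sec:metric}

On any space, $\Tr$ is the trace, $\tr$ the normalized trace, $\|\cdot\|$ the
operator norm, and $\|b\|_2^2=\tr b^*b$. The empirical eigenvalue distribution of a
Hermitian $A$ is $\mu_A$. We fix a signature $(p,q)$ with $d=p+q\geq2$ and take
$N\geq2$. Positive constants $c,C$ may change from line to line and never depend on
$N$.

\subsection{General Dirac operator}
Let $V$ be the irreducible Clifford module, $k=\dim V$, and $s=q-p$ mod $8$. The
Hilbert space is $V\otimes M_N(\C)=V\otimes\C^N\otimes\C^N$, and $b\in M_N(\C)$
acts as $1\otimes b\otimes1$. There are $\kappa=2^{d-1}\geq2$ ordered products of
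an odd number of distinct gamma matrices. Each is Hermitian or anti-Hermitian. We
multiply the latter by $\ii$ and obtain Hermitian involutions
$\omega_1,\dots,\omega_\kappa$ with $\tr\omega_a\omega_{a'}=\delta_{aa'}$. Put
$e_a=+1$ if the original product was Hermitian, and $e_a=-1$ if not. By
\cite{Barrett} (see also \cite[Sec.~2]{Perez}), the Dirac operators are
\begin{equation}\label{eq:D}
D=D(X)=\sum_{a=1}^\kappa\omega_a\otimes\big(X_a\otimes1+e_a\,1\otimes X_a^T\big),
\end{equation}
where the $X_a$ are Hermitian, and traceless if $e_a=-1$. We identify $D$ with $X$,
and give $\mathcal M$ the Euclidean norm $|X|^2=\sum_a\Tr X_a^2$. One has
$[D,b]=\sum_a\omega_a\otimes[X_a,b]\otimes1$. Taking partial traces against
$\omega_a$ gives
\begin{equation}\label{eq:norms}
\begin{gathered}
\max_a\|X_a\|\leq\|D\|\leq2\kappa\max_a\|X_a\|,\qquad
\tr D^2=2\sum_a\big(\tr X_a^2+(\tr X_a)^2\big),\\
\max_a\|[X_a,b]\|\leq\|[D,b]\|\leq\sum_a\|[X_a,b]\|,\qquad
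\|[D,b]\|_2^2=\sum_a\|[X_a,b]\|_2^2 .
\end{gathered}
\end{equation}

If $s\neq3,7$, the spectrum of every $D$ is symmetric \cite[Sec.~2.1]{BG}. If
$s=3,7$, the product of all gamma matrices is a scalar commuting with the real
structure. It is then $\pm1$, and $D_0=1$ is a Dirac operator. In any signature
other than $(0,2)$ some $e_a$ equals $+1$: use one gamma matrix if $p\geq1$, and
three if $p=0$. Taking that $X_a=1/2$ and the others zero, we get a \emph{mass
operator}
\begin{equation}\label{eq:mass}
D_0\in\mathcal M,\qquad D_0^2=1,\qquad\text{chosen as }D_0=1\text{ if }s=3,7 .
\end{equation}

\subsection{Random fuzzy geometries}\label{sec:random}
Fix $\nu\geq0$; constants may depend on it. For a real polynomial $f$ and a mass
$M\geq0$ let
\begin{equation}\label{eq:W}
W(D)=\ee^{-\Tr f(D)}\det(D^2+M^2)^{\nu},\qquad
\mathrm d\PP=\mathcal Z^{-1}W(D)\dd D .
\end{equation}
We call $(f,M)$ a \emph{model} if $0<\mathcal Z<\infty$. The case $\nu=0$ is
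\eqref{eq:Z}, and the determinant is the kind of factor left by integrating out
fermions \cite{KPV}. If $s\neq3,7$ we replace $f$ by its even part, which does not
change $W$.

Write $\Ball=\{\|D\|\leq1\}$ and $\Sh=\{\frac12<\|D\|\leq1\}$. The \emph{shells}
$\Lambda\Sh$, $\Lambda\in2^{\mathbb Z}$, partition $\mathcal M\setminus\{0\}$. The
substitution $D\to\Lambda D$ turns the shell $\Lambda\Sh$ of the model $(f,M)$ into
the shell $\Sh$ of the model $(f(\Lambda\,\cdot),M/\Lambda)$. Suppose that an event
$\mathcal E$ is scale invariant and that, after each such rescaling,
$\PP(\mathcal E\cap\Sh)\leq\epsilon\,\PP(t_1\leq\|D\|\leq t_2)$. Then
\begin{equation}\label{eq:shells}
\PP(\mathcal E)\leq\epsilon\,\big(1+\log_2(t_2/t_1)\big).
\end{equation}
The same bound holds for the part of $\mathcal E$ in any subfamily of shells on
which the hypothesis is met. We call this \emph{summing over shells}.

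\subsection{Distance and spectral gap}
Connes' distance between states of $M_N(\C)$ is
\[
\mathrm{dist}_D(\varphi,\psi)=\sup\{|\varphi(b)-\psi(b)|:\ b=b^*,\ \|[D,b]\|\leq1\},
\]
and $\diam(D)$ is the diameter of the state space. The square root of the first
non-trivial eigenvalue of the Laplacian on functions is
\[
\gap(D)=\min\{\|[D,b]\|_2:\ b=b^*,\ \tr b=0,\ \|b\|_2=1\}.
\]

\begin{prop}\label{thm:metric} Let $D\neq0$.
\begin{itemize}
\item[(i)] If $b=b^*$ and $\|[D,b]\|\leq1$, then $\tr\ee^{t_0(b-\tr b)}\leq2$ for
$t_0=\gap(D)/\sqrt\kappa$. Consequently
$\diam(D)\leq2\sqrt\kappa\,\log(2N)/\gap(D)$.
\item[(ii)] There are at least $\sqrt N$ pure states at mutual distance at least
$c\log N/\|D\|$.
\end{itemize}
\end{prop}

\begin{proof}
(i) This is the classical argument of \cite{GM,AS}. Assume $\tr b=0$, diagonalize
$b$, and set $\psi(t)=\tr\ee^{tb}$. We have
\[
(\ee^{tb_i/2}-\ee^{tb_j/2})^2\leq\tfrac{t^2}8(b_i-b_j)^2(\ee^{tb_i}+\ee^{tb_j}),
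\qquad
\sum_j|(X_a)_{ij}|^2(b_i-b_j)^2\leq\|[X_a,b]\|^2\leq1 .
\]
Thus $\|[D,\ee^{tb/2}]\|_2^2\leq\kappa t^2\psi(t)/4$, and so
$\psi(t)-\psi(t/2)^2\leq(t/2t_0)^2\psi(t)$. Iteration gives
$\psi(t_0)\leq\prod_{j\geq0}(1-4^{-j-1})^{-2^j}\leq\ee^{2/3}<2$. Applied to $\pm b$
this yields $\|b\|\leq\log(2N)/t_0$.

(ii) For a unit vector $v$ let $E_i(v)$ be the span of the images of $v$ under
words of length at most $i$ in the $X_a$, and let $\Pi_i$ project onto it. For
$j=\lfloor\log N/(2\log(\kappa+1))\rfloor$ one has $\dim E_j(v)\leq\sqrt N$. The
$X_a$ are block tridiagonal for the eigenspaces of $b=\sum_{i=0}^j(1-\Pi_i)$, so
$\|[D,b]\|\leq2\kappa\|D\|$. Also $bv=0$, and $b=j+1$ on $E_j(v)^\perp$. Now choose
$\lceil\sqrt N\rceil$ unit vectors, each orthogonal to the spaces $E_j$ of its
predecessors. Their mutual distances are at least $(j+1)/(2\kappa\|D\|)$.
\end{proof}

\subsection{What a continuum limit requires}

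\begin{definition}\label{def:phases}
A Dirac operator $D\neq0$ is
\begin{itemize}
\item \emph{$c$-crumpled} if $\gap(D)\geq c\|D\|$;
\item \emph{$(\varepsilon,m)$-frozen} if $\mu_{D/\|D\|}$ gives mass at least
$1-\varepsilon$ to the $\varepsilon$-neighborhood of some set of at most $m$
points.
\end{itemize}
A sequence $D_N$, with $N\to\infty$ in some set of integers, is a \emph{continuum
sequence} if $\mu_{D_N/\|D_N\|}$ converges weakly to a measure of infinite support
and $\gap(D_N)/\|D_N\|\to0$.
\end{definition}

Both requirements are weak. The first follows, along a subsequence, from a Weyl law
of any positive dimension that holds up to a fixed fraction of the cutoff. The
second says that the space is large compared with its resolution. Being
$c$-crumpled means that $(X_a)$ is a quantum expander. By Proposition
\ref{thm:metric} the diameter is then of order $\log N$ cutoff lengths, and every
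$1$-Lipschitz observable has most of its eigenvalues within $O(1)$ cutoff lengths
of its mean.

\begin{example}\label{ex:sphere}
The fuzzy sphere \cite{GP} has signature $(0,3)$ and
$D=1+\sum_a\sigma_a\otimes[L_a,\,\cdot\,]$, with Hermitian spin matrices $L_a$. Its
eigenvalues are $\pm j$ for $1\leq j<N$, and $j=N$, with multiplicity $2j$ each.
Thus $\|D\|=N$ and $\mu_{D/N}\to|x|\dd x$ on $[-1,1]$, while $\gap(D)=\sqrt2$. It
is a continuum sequence.
\end{example}

\section{Estimating the path integral}\label{sec:estimates}

\subsection{Almost invariant subspaces}
Let $P\in M_N(\C)$ be a projection of rank $r$, with $1\leq r\leq N/2$, and put
$\ell=2r(N-r)\geq rN$. The tuples that are off-diagonal with respect to $P$ form a
subspace $\mathcal O_P\subset\mathcal M$ of dimension $\kappa\ell$. If $\pi_P$ is
the orthogonal projection onto it, then $|\pi_PX|^2=\sum_a\Tr|[X_a,P]|^2$. From
\eqref{eq:D},
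\begin{equation}\label{eq:rank}
\operatorname{rank}D(Y)\leq4krN\qquad\text{for }Y\in\mathcal O_P .
\end{equation}
The geometries with a thin neck are those in
\[
\mathcal N_{r,\delta}=\{X:\ |\pi_PX|\leq\delta\sqrt r\ \text{ for some $P$ of rank
$r$}\}.
\]

We use two facts. First, by Szarek's theorem \cite{Szarek}, for $0<\delta\leq1$ the
projections of rank $r$ have a $\delta$-net in operator norm with at most
$(C/\delta)^\ell$ elements, where $C$ is absolute. Second, if $\chi$ is a complex
polynomial, $t_0\in[0,1]$, and $J\subset[0,1]$ is an interval with $|J|\geq1/4$,
then
\begin{equation}\label{eq:log}
\frac1{|J|}\int_J\log|\chi(t)|\dd t\geq\log|\chi(t_0)|-4\deg\chi .
\end{equation}
It suffices to check this for $\chi(t)=t-\zeta$. If $|t_0-\zeta|\geq2$, then
$|\chi|\geq|\chi(t_0)|/2$ on $J$. Otherwise one uses that the left side is at least
$\log(|J|/2)-1$.

\begin{prop}\label{thm:neck}
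Let $W$ be as in \eqref{eq:W}, integrable or not, and let $|f''|\leq B$ on
$[-2,2]$. There is $C=C(B)$ such that for all $M$, all $1\leq r\leq N/2$ and all
$0<\delta\leq1$,
\[
\int_{\Sh\cap\mathcal N_{r,\delta}}W\ \leq\ (C\delta)^{2r(N-r)}
\int_{1/4\leq\|D\|\leq2}W .
\]
\end{prop}

\begin{proof}
Fix $P$ and let $K=\{Y\in\mathcal O_P:\max_a\|Y_a\|\leq1/(8\kappa)\}$. Then
$E=D(Y)$ has norm at most $1/4$ for $Y\in K$. A centered Gaussian on
$\mathcal O_P$ with variance $c/N$ per coordinate lies in $K$ with probability at
least $1/2$ if $c$ is small. Bounding its density by its maximum gives
$\vol K\geq(c/\sqrt N)^{\kappa\ell}$. A Euclidean ball of radius $\rho$ in
$\mathcal O_P$ has volume at most $(C\rho/\sqrt{rN})^{\kappa\ell}$.

Let $D=D(X)\in\Sh$. Take $Y$ uniform in $K$ and, independently, $t$ uniform in
$[\frac12,1]$. The second derivative of $\Tr f(D+tE)$ in $t$ is a sum of the
$|E_{ij}|^2$ weighted by divided differences of $f'$. By \eqref{eq:rank} it is at
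most $B\Tr E^2\leq BkrN$. The first derivative at $t=0$ is odd in $Y$. Hence the
average of $\Tr f(D+tE)$ is at most $\Tr f(D)+C\ell$.

The polynomial $\chi(t)=\det(D+tE+\ii M)$ has degree at most $4krN$, and
$|\chi|^{2\nu}$ is the fermionic factor. By \eqref{eq:log} with $t_0=0$, the
average of $\log W(X+tY)$ is therefore at least $\log W(X)-C\ell$. The variable
$tY$ lies in $K$ and has density at most $2^{\kappa\ell}/\vol K$. Jensen's
inequality gives
\[
W(X)\leq\frac{C^\ell}{\vol K}\int_KW(X+Y)\dd Y .
\]
Integrate over the $X\in\Sh$ with $|\pi_PX|\leq\rho$ and substitute $X'=X+Y$. Then
$1/4\leq\|D(X')\|\leq2$, and for given $X'$ the variable $Y$ lies within $\rho$ of
$\pi_PX'$. So
\begin{equation}\label{eq:oneP}
\int_{\Sh\cap\{|\pi_PX|\leq\rho\}}W\leq
\Big(\frac{C\rho}{\sqrt r}\Big)^{\kappa\ell}\int_{1/4\leq\|D\|\leq2}W .
\end{equation}
If $P'$ has rank $r$ and $\|P-P'\|\leq\delta$, then $\Tr(P-P')^2\leq2r\delta^2$.
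On $\Sh$ this implies $|\pi_{P'}X|\leq|\pi_PX|+C\delta\sqrt r$. We may thus sum
\eqref{eq:oneP} over a $\delta$-net with $\rho=C\delta\sqrt r$. The resulting
factor is $(C/\delta)^\ell(C\delta)^{\kappa\ell}$, and $\kappa\geq2$.
\end{proof}

Necks control the gap by a Cheeger inequality, as in \cite{Hastings}. We also need
a macroscopic version. For $0<\alpha,\zeta\leq1$ let $\mathcal L_{\alpha,\zeta}$ be
the set of $D$ that admit a \emph{slow coordinate}, that is, a Hermitian $b$ with
\[
\|b\|\leq1,\qquad\|b-\tr b\|_2\geq\alpha,\qquad\|[D,b]\|_2\leq\zeta\|D\| .
\]

\begin{claim}\label{thm:cheeger}
\emph{(i)} If $D\in\Ball$ lies in no $\mathcal N_{r,\delta}$ with
$1\leq r\leq N/2$, then $\gap(D)\geq\delta^2/(2\sqrt\kappa)$.

\emph{(ii)} One has $\vol(\Sh\cap\mathcal L_{\alpha,\zeta})\leq
(C_\alpha\,\zeta^{\alpha^2/32})^{N^2}\vol\Ball$.
\end{claim}

\begin{proof}
Given a Hermitian $b$, work in an eigenbasis and put
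$w_{ij}=\sum_a|(X_a)_{ij}|^2$. Then $\sum_jw_{ij}\leq\kappa$ and
$\sum_{ij}w_{ij}(b_i-b_j)^2=N\|[D,b]\|_2^2$. A diagonal projection $P$ satisfies
$|\pi_PX|^2=\sum_{ij}w_{ij}|P_{ii}-P_{jj}|$. Let $b_*$ be a median of the $b_i$.

(i) Each of $u=(b-b_*)_\pm$ is supported on at most $N/2$ indices. Integrating over
the level sets of $u^2$ and using Cauchy--Schwarz,
\[
\delta^2\sum_iu_i^2\leq\sum_{ij}w_{ij}|u_i^2-u_j^2|
\leq\Big(\sum_{ij}w_{ij}(u_i-u_j)^2\Big)^{1/2}\Big(4\kappa\sum_iu_i^2\Big)^{1/2}.
\]
Adding the two resulting inequalities gives
$4\kappa\|[D,b]\|_2^2\geq\delta^4\|b-b_*\|_2^2\geq\delta^4\|b-\tr b\|_2^2$.

(ii) Let $b$ be a slow coordinate. We have $\|b-b_*\|\leq2$ and
$\|b-b_*\|_2\geq\alpha$. After changing the sign of $b$ if necessary, at least
$\alpha^2N/16$ eigenvalues exceed $b_*+\alpha/2$. For $b_*<t<b_*+\alpha/2$, the
projection $P_t=1_{(t,\infty)}(b)$ thus has rank in $[\alpha^2N/16,N/2]$. Moreover
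\[
\int|\pi_{P_t}X|^2\dd t\leq\sum_{ij}w_{ij}|b_i-b_j|\leq\sqrt\kappa\,N\zeta .
\]
So $D\in\mathcal N_{r,\delta}$ for one of these ranks, with
$\delta=C_\alpha\sqrt\zeta$. For small $\zeta$, apply Proposition \ref{thm:neck} to
$W=1$ and sum over $r$. For the other $\zeta$ the bound is trivial once $C_\alpha$
is large.
\end{proof}

\subsection{Comparison with mass operators}

\begin{prop}\label{thm:compare}
Let $(p,q)\neq(0,2)$. Suppose that $f\leq L$ on an interval $J\subset[-1,1]$ of
length $\tau\leq1$, and that $\tr f(D)\geq L'$ on a measurable set
$\mathcal E\subset\Ball$. Then, with $C_0=\kappa+2\nu k$,
\[
\PP(\mathcal E)\leq\ee^{-kN^2(L'-L)}\Big(\frac8\tau\Big)^{C_0N^2}\,
\frac{\vol\mathcal E}{\vol\Ball}\ \PP\big(\tfrac\tau8\leq\|D\|\leq1\big).
\]
\end{prop}

\begin{proof}
Choose $J'=[x-\frac\tau8,x+\frac\tau8]\subset J$ at distance at least $\tau/8$ from
$0$, and let $\mathcal U=xD_0+\frac\tau8\Ball$. By \eqref{eq:mass}, operators in
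$\mathcal U$ have their spectrum in $J'$ if $s=3,7$. Otherwise they have it in
$J'\cup-J'$, and $f$ is even. In both cases $\tau/8\leq\|D\|\leq1$ on $\mathcal U$,
and
\[
W\geq\ee^{-kN^2L}\big((\tfrac\tau8)^2(1+M^2)\big)^{\nu kN^2}\text{ on }\mathcal U,
\qquad W\leq\ee^{-kN^2L'}(1+M^2)^{\nu kN^2}\text{ on }\mathcal E .
\]
Finally $\vol\mathcal U\geq(\tau/8)^{\kappa N^2}\vol\Ball$.
\end{proof}

\section{The no-go theorem in general signature}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $p+q\geq2$ and $(p,q)\neq(0,2)$. For every $m\geq2$ and $0<\varepsilon<1$ there
is $c=c(p,q,\nu,m,\varepsilon)>0$ with the following property. For every $N\geq2$
and every model $(f,M)$ with $\deg f\leq m$,
\[
\PP\big(D\text{ is $c$-crumpled or $(\varepsilon,m)$-frozen}\big)\geq1-\ee^{-N}.
\]
\end{theorem}

\begin{proof}
Rescale a given shell to $\Sh$ and write the rescaled potential as
$f=\sum_jf_jx^j$. Adjust the constant term so that $\min_{[-1,1]}f=0$, and let
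$\beta=\max_{j\geq1}|f_j|$. Call the shell \emph{cold} if $\beta>\beta_0$ and
\emph{warm} otherwise, where $\beta_0$ is fixed below.

\emph{Cold shells.} Factor $f=A\prod_j(x-\zeta_j)$. Expanding the product shows
that $\beta\leq2^m|A|\prod_j\max(1,|\zeta_j|)$. Suppose that $x\in[-1,1]$ is at
distance at least $\varepsilon/2$ from every $\operatorname{Re}\zeta_j$. Treating
$|\zeta_j|\leq2$ and $|\zeta_j|>2$ separately, we find
$|x-\zeta_j|\geq\frac\varepsilon4\max(1,|\zeta_j|)$. Hence
$f(x)=|f(x)|\geq(\varepsilon/8)^m\beta$.

If $D\in\Sh$ is not $(\varepsilon,m)$-frozen, more than a fraction $\varepsilon$ of
its eigenvalues are such points $x$. Therefore
\[
\tr f(D)\geq\theta\beta,\qquad\theta=\varepsilon(\varepsilon/8)^m .
\]
On the other hand, $|f'|\leq m^2\beta$ on $[-1,1]$. So $f\leq\theta\beta/2$ on an
interval of length $\tau=\theta/(2m^2)$ next to a minimizer, and $\tau$ does not
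depend on $\beta$. Proposition \ref{thm:compare} gives
\[
\PP(D\in\Sh\text{ and $D$ is not frozen})\leq
\ee^{-kN^2\theta\beta/2}(8/\tau)^{C_0N^2}\,\PP(\tau/8\leq\|D\|\leq1).
\]
By \eqref{eq:shells} we can fix $\beta_0=\beta_0(p,q,\nu,m,\varepsilon)$ so that
the non-frozen operators in all cold shells together have probability at most
$\ee^{-N}/2$.

\emph{Warm shells.} Here $|f''|\leq B=m^32^m\beta_0$ on $[-2,2]$. Choose $\delta$
with $C(B)\delta\leq\ee^{-4}$ in Proposition \ref{thm:neck}, and put
$c=\delta^2/(2\sqrt\kappa)$. By Claim \ref{thm:cheeger}(i),
\[
\PP(D\in\Sh\text{ and $D$ is not $c$-crumpled})
\leq\sum_{r\geq1}\ee^{-4rN}\,\PP(\tfrac14\leq\|D\|\leq2).
\]
Summing over the warm shells gives at most $8\ee^{-4N}\leq\ee^{-N}/2$.
\end{proof}

\begin{cor}\label{thm:nogo}
Let $(p,q)$ be as above. Let $(f_N,M_N)$ be any sequence of models of bounded
degree, with samples $D_N$ on a common probability space. Almost surely, no
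subsequence of $(D_N)$ is a continuum sequence. More precisely, along every
subsequence on which $\mu_{D_N/\|D_N\|}$ tends to a measure of infinite support,
\[
\liminf\frac{\gap(D_N)}{\|D_N\|}>0,\qquad\diam(D_N)\asymp\frac{\log N}{\|D_N\|},
\]
and no rescaling of the state spaces, or of the pure state spaces, converges in the
Gromov--Hausdorff sense to a compact space with more than one point.
\end{cor}

\begin{proof}
By Borel--Cantelli, almost surely the alternative of Theorem \ref{thm:main} holds
eventually for each $\varepsilon=1/j$, $j\geq2$. Suppose that the limit measure has
$m+1$ points in its support, and take small, well separated intervals around them.
Each has positive mass, and for small $\varepsilon$ the $\varepsilon$-neighborhood
of any $m$ points misses one of them. So $D_N$ is eventually not
$(\varepsilon,m)$-frozen, and is therefore $c$-crumpled.

Proposition \ref{thm:metric} now gives the diameter. It also gives $\sqrt N$ pure
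states separated by a fixed fraction of the diameter. This is incompatible with
convergence to a compact space of positive diameter.
\end{proof}

\section{The large-$N$ limit at fixed couplings}\label{sec:fixed}

Freezing needs couplings that degenerate. In this section the signature $(0,2)$ is
allowed, and $\mathcal F$ is a compact set of polynomials, all of the same even
degree at least $2$ and with positive leading coefficient. We first bound the
cutoff. For single-trace models such bounds are proved in \cite{GMS}.

\begin{prop}\label{thm:norm}
There is $R$ such that, for all $N$, all $f\in\mathcal F$ and all $\beta\geq1$,
every model $(\beta f,M)$ satisfies $\PP(\|D\|>R)\leq\ee^{-N}$.
\end{prop}

\begin{proof}
Fix a projection $P$ of rank one. Write $X=X^0+Y$ with $Y=\pi_PX$, and let
$D_t=D(X^0)+tE$ with $E=D(Y)$. Conjugating $X$ by $1-2P$ shows that $D_t$ and
$D_{-t}$ are isospectral. For convex $\phi$, the function $\Tr\phi(D_t)$ is thus
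even and convex, hence non-decreasing for $t\geq0$. By \eqref{eq:norms} and
\eqref{eq:rank}, $\Tr E^2=2kN|Y|^2$ and $\Tr E^4\geq kN|Y|^4$. Also
\[
\Tr D_t^2=\Tr D(X^0)^2+t^2\Tr E^2,\qquad
\Tr D_t^4=\Tr D(X^0)^4+A_2t^2+t^4\Tr E^4,
\]
where $A_2\geq0$ by convexity. If $\deg f\geq4$, write $f=\phi+cx^4-Cx^2$ with
$\phi$ convex. If $\deg f=2$, use the first identity alone. In both cases there is
$R_0$ such that
\[
\Tr f(D_1)-\Tr f(D_t)\geq cN|Y|^2\qquad\text{for }|Y|\geq R_0,\
t\in[\tfrac14,\tfrac12].
\]
The same then holds for $\beta f$. Treat the determinant by \eqref{eq:log} with
$t_0=1$ and apply Jensen's inequality. For $|Y|\geq R_0$ we get
\[
W(X^0+Y)\leq\ee^{CN-cN|Y|^2}\cdot4\int_{1/4}^{1/2}W(X^0+tY)\dd t .
\]
The substitution $Y\to tY$ costs at most $4^{2\kappa N}$. So
$\PP(|\pi_PX|\geq R_1)\leq\ee^{CN-cNR_1^2}$ for $R_1\geq R_0$. For large $R_1$, with
probability at least $1-\ee^{-N}/2$, we have $\|[X_a,P]\|\leq R_1$ for all $a$ and
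all $P$ in a $\frac14$-net.

Let $\varsigma$ be the diameter of the spectrum of $X_a$. Some projection of rank
one has $\|[X_a,P]\|=\varsigma/2$, and passing to the net changes this by at most
$\varsigma/4$. Hence $\varsigma\leq4R_1$.

It remains to bound $\tr X_a$. Since $f(x)-f(x/2)\geq cx^2-C$, for large $R_2$ we
have $W(D)\leq\ee^{(C-cR_2^2)N^2}W(D/2)$ whenever $\tr D^2\geq R_2^2$. This event
thus has probability at most $\ee^{-N}/2$. Outside it $|\tr X_a|\leq R_2$, and
$\|X_a\|\leq4R_1+R_2$.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $p+q\geq2$. There are $c,C>0$ such that for all $N$ and all models $(f,M)$ with
$f\in\mathcal F$, with probability at least $1-3\ee^{-N}$,
\[
c\leq\|D\|\leq C,\qquad\gap(D)\geq c,\qquad c\log N\leq\diam(D)\leq C\log N .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{thm:norm} only the shells with $\Lambda\leq2R$ matter. On them
the rescaled $f''$ is uniformly bounded. So the argument for warm shells applies,
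and that argument did not use a mass operator. Next, for $\|D\|\leq\tau\leq1$ we
have $W(D)\leq\ee^{CN^2}W(D/\tau)$. Thus
$\PP(\|D\|\leq\tau)\leq\ee^{CN^2}\tau^{\kappa(N^2-1)}\leq\ee^{-N}$ for small
$\tau$. Proposition \ref{thm:metric} gives the diameter.
\end{proof}

This bears on the free probabilistic limits proposed in \cite[Sec.~6]{Perez}.

\begin{cor}
For any sequence of models with $f_N\in\mathcal F$, the joint moments of
$(X_1,\dots,X_\kappa)$ almost surely converge along subsequences. Every such limit
is the law of a bounded tuple $(x_a)$ that generates a von Neumann algebra
different from $\C$ and with trivial center. In particular no limit is commutative.
\end{cor}

\begin{proof}
The bounds of Theorem \ref{thm:fixed} hold eventually, and the norm bound gives
compactness. The inequality $c^2\|b-\tr b\|_2^2\leq\sum_a\|[x_a,b]\|_2^2$ passes to
the limit for self-adjoint polynomials $b$, and by density to all self-adjoint $b$.
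So the center is trivial. Testing the gap at finite $N$ on a traceless $b$ with
$\|b\|\leq1$ and $\|b\|_2\geq\frac12$ shows that
$\sum_a\|X_a-\tr X_a\|_2^2\geq c^2/16$. So the $x_a$ are not all scalars.
\end{proof}

\section{More general spectral actions}\label{sec:beyond}

One may try to escape Theorem \ref{thm:main} by raising the degree with $N$, or by
adding products of traces, for instance to impose constraints. We show that slow
coordinates are still excluded.

\subsection{Growing degree}
For $0<\alpha<1$, call $D$ \emph{$\alpha$-geometric} if
$D\in\mathcal L_{\alpha,N^{-\alpha}}$ and
$\mu_{D/\|D\|}(J)\leq\alpha^{-1}|J|^\alpha$ for all intervals with
$|J|\geq N^{-\alpha}$. This is a power-law form of Definition \ref{def:phases}. The
fuzzy sphere is $\frac13$-geometric, with $b=L_3/\|L_3\|$.

\begin{prop}\label{thm:degree}
Let $(p,q)\neq(0,2)$. For every $\alpha$ there are $c>0$ and $N_0$ such that, for
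$N\geq N_0$, every model with $\deg f\leq N^{c}$ satisfies
$\PP(D\text{ is $\alpha$-geometric})\leq\ee^{-N^2}$.
\end{prop}

\begin{proof}
Put $c_1=\alpha^3/64$, $c_2=c_1/(2C_0)\leq\alpha$ and $c=\alpha c_2/3$. Let
$\tau=N^{-c_2}$ and $m=\lfloor N^c\rfloor$, with $N$ large. Rescale a shell to
$\Sh$, let $\mathcal E$ be its $\alpha$-geometric part, and normalize
$\min_{[-1,1]}f=0$. By Claim \ref{thm:cheeger}(ii),
$\vol\mathcal E\leq N^{-c_1N^2}\vol\Ball$.

Let $L>0$ be the least value of $\max_Jf$ over closed intervals $J\subset[-1,1]$ of
length $\tau$. The set $\{x\in[-1,1]:f(x)<L\}$ has at most $m$ components, each of
length at most $\tau$. On $\mathcal E$ it therefore contains at most a fraction
$\eta=m\alpha^{-1}(2\tau)^\alpha\leq CN^{-2c}$ of the eigenvalues. So
$\tr f(D)\geq(1-\eta)L$ on $\mathcal E$.

If $L\leq1/\eta$, Proposition \ref{thm:compare} gives
\[
\PP(\mathcal E)\leq C^{N^2}N^{-c_1N^2/2}\,\PP(\tau/8\leq\|D\|\leq1).
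\]
Suppose that $L>1/\eta$. Since $0\leq f\leq L$ on an interval of length $\tau$,
Chebyshev's growth bound gives $f\leq(8/\tau)^mL$ on $[-1,1]$. Markov's inequality
then gives $|f'|\leq m^2(8/\tau)^mL$ there. So $f\leq L/4$ on an interval of length
$\tau'=(\tau/8)^m/(4m^2)$ next to a minimizer. As $\eta\leq\frac12$, Proposition
\ref{thm:compare} now gives
\[
\PP(\mathcal E)\leq\exp\Big(-\frac{kN^2}{4\eta}+CN^2m\log N\Big)\,
\PP(\tau'/8\leq\|D\|\leq1).
\]
In both cases the prefactor is at most $\ee^{-2N^2}$ for large $N$. Summing over
shells costs a factor $O(m\log N)$.
\end{proof}

\subsection{Products of traces}
In this subsection $W(D)=\exp(-\Phi(\tr D,\dots,\tr D^m))$ is any integrable weight
such that
\begin{equation}\label{eq:lip}
|\log W(D)-\log W(D')|\leq\ee^{N^2}\max_{j\leq m}|\tr D^j-\tr D'^j|
\qquad\text{for }\|D\|,\|D'\|\leq4 .
\end{equation}
The unit of $D$ is at our disposal. For large $N$ this covers, for example, every
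polynomial $\Phi$ of fixed degree with coefficients up to $\ee^N$, and all cutoffs
up to $\ee^N$.

\begin{prop}\label{thm:multi}
Let $p+q\geq3$. For $m\geq2$ and $0<\varepsilon,\alpha<1$ there are $\zeta>0$ and
$N_0$, independent of $\Phi$, such that for $N\geq N_0$
\[
\PP\big(D\in\Ball\cap\mathcal L_{\alpha,\zeta}\text{ and $D$ is not
$(\varepsilon,m)$-frozen}\big)\leq\ee^{-N^2}.
\]
\end{prop}

\begin{proof}
The idea is that any non-frozen spectrum shares its first moments with a large set
of Dirac operators.

Among three gamma matrices two have the same square; call them $\gamma',\gamma''$
and the third $\gamma$. Then $\gamma$ and $\gamma\gamma'\gamma''$ commute, and
exactly one of them is Hermitian. So among the $\omega_a$ there are commuting
$\omega_\pm$ with $e_\pm=\pm1$. If $s=3,7$ we take $\omega_+=1$ instead. For every
Hermitian $A$,
\[
D_A=\tfrac12(\omega_++\omega_-)\otimes A\otimes1
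+\tfrac12(\omega_+-\omega_-)\otimes1\otimes A^T
\]
lies in $\mathcal M$. Let $I=\{1,\dots,m\}$ if $s=3,7$, and let $I$ consist of the
even $j$ in this range otherwise. The moments of order $j\leq m$ outside $I$ vanish
identically. Put $n=|I|$ and $\mathbf m(D)=(\tr D^j)_{j\in I}$. Diagonalizing
$\omega_\pm$ shows that $\|D_A\|\leq\|A\|$ and $\mathbf m(D_A)=(\tr A^j)_{j\in I}$.

Let $D'\in\Sh$ be non-frozen. Let $\rho=\mu_{D'}$ if $s=3,7$ and $\rho=\mu_{|D'|}$
otherwise. Choose successively points $x_1,\dots,x_n$, at mutual distance at least
$\varepsilon/2$, such that $J_i=[x_i-\frac\varepsilon8,x_i+\frac\varepsilon8]$ has
$\rho(J_i)\geq c$. If $s\neq3,7$, require also $x_i\geq\varepsilon/2$. This is
possible because at each step at most $m$ points must be avoided, counting $0$ and
the $-x_i$ in the symmetric case.

Let $A$ have the $N$ quantiles of $\rho$ as its eigenvalues, and let
$P_i=1_{J_i}(A)$. For $E\in\Ball$ and $t\in[-1,1]^n$ put
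\[
\Psi_E(t)=\mathbf m\big(D_{A+\sum_it_iP_i}+E\big).
\]
Then $\Psi_0(0)=\mathbf m(D')+O(1/N)$. The Jacobian matrix of $\Psi_0$ at $0$ is
$(j\tr(A^{j-1}P_i))_{ij}$. By multilinearity its determinant is
$N^{-n}\prod_{j\in I}j$ times the sum of $\det(a_i^{j-1})$ over all choices of
eigenvalues $a_i\in J_i$ of $A$. These are Vandermonde determinants in the $a_i$,
or $\prod_ia_i$ times Vandermonde determinants in the $a_i^2$. They have a common
sign and modulus at least $c$. So for large $N$ the Jacobian has a bounded inverse.

The second derivatives of $\Psi_E$ are bounded, and $\Psi_E-\Psi_0$ is $O(\|E\|)$
in $C^1$. By the inverse function theorem there is $\tau\in(0,1]$, depending only
on $(p,q,m,\varepsilon)$, such that $\Psi_E(t)=\mathbf m(D')$ has a solution $t$
whenever $\|E\|\leq\tau$ and $N\geq N_0$.

Round this solution to a grid in $[-1,1]^n$ of mesh $\ee^{-N^2}$. By
\eqref{eq:lip}, and since $\tr D'^2\geq\varepsilon^3/4$, the resulting operator
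lies in
\[
\mathcal U=\{D:\ c\leq\|D\|\leq4,\ W(D)\geq\ee^{-C}W(D')\}.
\]
Hence $\tau\Ball$ is covered by $\ee^{CN^2}$ translates of $\mathcal U$, and
$\vol\mathcal U\geq\ee^{-CN^2}\vol\Ball$. Therefore
\[
W(D')\leq\frac{\ee^{CN^2}}{\vol\Ball}\int_{c\leq\|D\|\leq4}W .
\]
Integrate over the non-frozen $D'\in\Sh\cap\mathcal L_{\alpha,\zeta}$ and use Claim
\ref{thm:cheeger}(ii) with $\zeta$ small. Condition \eqref{eq:lip} survives
rescaling by $\Lambda\leq1$, so we may sum over the shells inside $\Ball$.
\end{proof}

\section{Two-dimensional signatures: the spectrum near zero}\label{sec:weyl}

The numerical evidence for a surface was spectral: near the transition the density
of Dirac eigenvalues looks like $|\lambda|$. A crumpled geometry could still have
such a spectrum, so this needs its own argument. We take $\nu=0$ and
$f(x)=gx^2+x^4$, and put $Z=X_1+\ii X_2$. The order parameter of \cite{BG} for the
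signature $(2,0)$ is
\[
F=|\tr Z|^2/\tr Z^*Z .
\]
By definition it tends to zero in the symmetric phase and at a continuous
transition out of that phase.

Recall that an element $z$ of a tracial von Neumann algebra is \emph{$R$-diagonal}
if it has the $*$-distribution of $U|z|$, with $U$ a Haar unitary free from $|z|$
\cite[Lecture 15]{NS}. The next statement is proved in Appendix \ref{sec:app}.

\begin{prop}\label{thm:Rdiag}
Let $\mathcal K$ be a weakly compact set of probability measures on a bounded
interval $[0,R^2]$, none of them a point mass. There is $c>0$ such that, whenever
$z$ is $R$-diagonal and the law of $z^*z$ belongs to $\mathcal K$, the operator
$T=z\otimes1\pm1\otimes z$ satisfies $\mu_{|T|}([0,\varepsilon])\geq c\varepsilon$
for $0<\varepsilon\leq1$.
\end{prop}

\begin{theorem}\label{thm:weyl}
Consider the signature $(2,0)$ or $(0,2)$, with couplings $g_N\to g\in\mathbb R$
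along a sequence $N\to\infty$. For $(2,0)$ assume that $F\to0$ in probability. Then
$\mu_D$ converges weakly in probability to a deterministic measure $\mu^g$, and
\[
\mu^g([-\varepsilon,\varepsilon])\geq c\,\varepsilon\qquad(0<\varepsilon\leq1),
\]
with $c>0$ uniform for $g$ in bounded sets. So $\mu^g$ obeys no Weyl law
$\mu^g([-\varepsilon,\varepsilon])\asymp\varepsilon^\delta$ of dimension
$\delta>1$.
\end{theorem}

\begin{proof}
We may take $\omega_1,\omega_2$ to be the first two Pauli matrices. The eigenvalues
of $D$ are then plus and minus the singular values of
$T_N=Z\otimes1\pm1\otimes Z^T$. Expanding $T_N^*T_N$ and its square gives
\begin{align*}
\Tr f(D)&=S_0(Z)+4N^2\big(|\tr Z^2|^2+g_N|\tr Z|^2
+4\operatorname{Re}(\tr Z^*\cdot\tr ZZ^*Z)\big),\\
S_0(Z)&=4N^2\big(\tr(Z^*Z)^2+2(\tr Z^*Z)^2+g_N\tr Z^*Z\big).
\end{align*}
This holds in both signatures, because $\tr Z=0$ for $(0,2)$.

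Fix $0<\eta<1$. For $(0,2)$, add to $Z$ an independent scalar, uniform in the disc
of radius $\eta$; this does not change $D$. By Proposition \ref{thm:norm} and the
assumption on $F$, there is $R$, uniform for bounded $g$, such that
$\Omega=\{\|Z\|\leq R,\ |\tr Z|\leq\eta\}$ has probability tending to one. On
$\Omega$ the Lebesgue density of $Z$ is proportional to
\begin{equation}\label{eq:onOmega}
\exp\big(-S_0(Z)-4N^2|\tr Z^2|^2+O(\eta N^2)\big).
\end{equation}

Let $\PP_0$ have density proportional to $\ee^{-S_0}$ on $\{\|Z\|\leq R\}$. It is
invariant under left and right multiplication by unitaries. The eigenvalues of
$Z^*Z$ form a log-gas on $[0,R^2]$. By the large deviation principle for log-gases
\cite{BAG}, \cite[Sec.~2.6]{AGZ} and Varadhan's lemma, their empirical measure
concentrates at speed $N^2$ on the minimizers of
\begin{equation}\label{eq:rate}
4\int(x^2+gx)\dd\rho+8\Big(\int x\dd\rho\Big)^2
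-\iint\log|x-y|\dd\rho(x)\dd\rho(y).
\end{equation}
This functional is strictly convex. Its minimizer $\rho_g$ is therefore unique,
continuous in $g$, and without atoms.

Let $z$ be $R$-diagonal with $z^*z$ of law $\rho_g$. Let $\mathcal E$ be the event
that a given $*$-moment of $Z$ differs from that of $z$ by more than a given
amount. Asymptotic freeness of Haar unitaries and concentration on the unitary
group \cite[Secs.~4.4, 5.4]{AGZ} give $\PP_0(\mathcal E)\leq\ee^{-cN^2}$ for large
$N$. In particular $\tr Z$ and $\tr Z^2$ tend to zero under $\PP_0$. The middle
term of \eqref{eq:onOmega} is non-positive, so
\[
\PP(\mathcal E\cap\Omega)\leq\ee^{C\eta N^2}\,
\frac{\PP_0(\mathcal E)}{\PP_0(\Omega\cap\{|\tr Z^2|\leq\eta\})}\longrightarrow0
\]
if $\eta$ is small enough.

Each moment of $T_N^*T_N$ is a polynomial in finitely many $*$-moments of $Z$ and
$Z^T$, and $\PP_0$ is invariant under transposition. So it converges in probability
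to the corresponding moment of $T^*T$, with $T=z\otimes1\pm1\otimes z$. Apply
Proposition \ref{thm:Rdiag} to the family $\{\rho_g\}$ over a compact range of $g$.
\end{proof}

\begin{remark}\label{rem:circle}
The signature $(0,2)$ has to be excluded from Theorem \ref{thm:main}. For
$g\leq-3\sqrt2$ and $R$ large, the minimizer of \eqref{eq:rate} is the semicircle
law of mean $-g/6$ and variance $1/8$. Hence, if $g_N\to-\infty$ slowly enough,
$Z/\sqrt{|g_N|/6}$ converges in $*$-moments to a Haar unitary. Proposition
\ref{thm:norm}, applied to $g_N^2(x^4-x^2)$, keeps $\|D\|$ of order $\sqrt{|g_N|}$.
The limiting spectrum has no atoms, and $b=X_1$ shows that $\gap(D)/\|D\|\to0$. So
$D$ is neither frozen nor crumpled: the two matrices become the coordinates of a
circle.
\end{remark}

\section{Conclusions}

For $p+q\geq2$ and $(p,q)\neq(0,2)$, the integral over all fuzzy Dirac operators
with a polynomial spectral action of bounded degree has no continuum limit in the
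sense of Definition \ref{def:phases}, however the couplings and the fermion mass
are tuned. This includes the four-dimensional Riemannian and Lorentzian models of
\cite{Perez}. At fixed couplings all phases, and the critical points between them,
are expanders of diameter $\asymp\log N$. The obstruction has two sources. There
are at least two matrices, so necks cost entropy. And there is a mass operator, so
a strong potential can always be satisfied by a trivial geometry.

For the quartic $(2,0)$ model, a continuous transition and a two-dimensional Weyl
law cannot both occur. The bound of Theorem \ref{thm:weyl} is uniform as the
transition is approached from the symmetric side, whatever its order. We have not
determined that order. If the order parameter jumps, the ordered side is covered by
Theorem \ref{thm:fixed} but not by Theorem \ref{thm:weyl}.

\section{Outlook}

\begin{itemize}
\item \emph{Smaller spaces of geometries.} Proposition \ref{thm:compare} is not
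available if the anticommutator terms of $D$ are held fixed. This is the natural
way out. It agrees with Remark \ref{rem:circle} and with the fuzzy sphere phase of
Yang--Mills-type matrix models \cite{DOY}.
\item \emph{Frozen geometries.} We have not described the fine structure inside a
cluster of a frozen spectrum, at scales far below $\|D\|$.
\item \emph{The Dirac density.} It remains to decide whether the exponent in
Theorem \ref{thm:weyl} is exactly one, and to find its analogue for $(1,1)$ and for
$p+q\geq3$.
\end{itemize}

\appendix
\section{Small singular values via free probability}\label{sec:app}

We prove Proposition \ref{thm:Rdiag}. The notation is local to this appendix,
$\tau$ denotes the trace, and constants depend only on $\mathcal K$. Since $-z$ and
$z$ have the same $*$-distribution, we may take $T=z\otimes1-1\otimes z$.

If $z-w$ almost annihilates a subspace, then $T$ almost annihilates its tensor
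square. We show that these subspaces decorrelate quickly as $w$ varies. For
matrices with independent entries, decorrelation of this kind is due to
\cite{CES}. Here we obtain it from Haagerup's factorization of the resolvent of a
free sum \cite{Haa}.

\subsection{One resolvent}
Realize $z=UH$, where $H=H^*$ has a symmetric law and is free from the Haar unitary
$U$. By assumption $H^2$ is not a scalar. The matrices
\[
\mathbf X=\begin{pmatrix}0&H\\H&0\end{pmatrix},\qquad
\mathbf Y=-\begin{pmatrix}0&wU^*\\\bar wU&0\end{pmatrix}
\]
lie in algebras that are free with amalgamation over $M_2(\C)$, for
$\EE=\mathrm{id}\otimes\tau$. For $\eta>0$, the lower right entry of
$G=(\mathbf X+\mathbf Y-\ii\eta)^{-1}$ is $\ii\eta R_w$, where
$R_w=(|z-w|^2+\eta^2)^{-1}$.

We parametrize $w=r\ee^{\ii\theta}$ by $\alpha>\eta$ and $\theta$, setting
\[
S=(H^2+\alpha^2)^{-1},\quad h=\alpha\,\tau(S),\quad\gamma=\frac1h-\alpha>0,\quad
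\beta=\gamma+\eta,\quad r^2=\beta(\alpha-\eta).
\]
For fixed $\eta$, every $r>0$ occurs by continuity. One checks that
$h=\beta/(r^2+\beta^2)$ and $\alpha+\beta-\eta=1/h$. Hence
$(\mathbf X-\ii\alpha)^{-1}=\ii h(1+a)$ and $(\mathbf Y-\ii\beta)^{-1}=\ii h(1+b)$,
with
\[
a=(\alpha S/h-1)-\ii\mathbf XS/h,\qquad b=\mathbf Y/(\ii\beta),\qquad\EE a=\EE b=0 .
\]
It follows that
$\mathbf X+\mathbf Y-\ii\eta=(\ii h)^{-1}(1+a)^{-1}(1-ab)(1+b)^{-1}$, and so
\begin{equation}\label{eq:words}
G=\ii h\,(1+b)\sum_{n\geq0}(ab)^n(1+a).
\end{equation}
This is $\ii h$ times the sum of all alternating words in $a,b$. We show below that
the $L^2$-norms of these words decay geometrically, which justifies the expansion.

By freeness $\EE G=\ii h$. Thus $\eta\,\tau(R_w)=h\leq1/(2|w|)$ for all $w\neq0$
and $\eta>0$. In particular
\begin{equation}\label{eq:wegner}
\mu_{|z-w|}([0,t])\leq t/|w|\qquad\text{for all }t>0 .
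\end{equation}

\subsection{Two resolvents}
Take a second pair $(\alpha',\theta')$ with the same $\eta$, and mark its
quantities by primes. The maps $\mathcal A:\Delta\mapsto\EE(a^*\Delta a')$ and
$\mathcal B:\Delta\mapsto\EE(b^*\Delta b')$ preserve the diagonal $2\times2$
matrices, because odd functions of $H$ have trace zero. On the diagonal entries they
act by
\[
\mathcal A=\begin{pmatrix}u&v\\v&u\end{pmatrix},\qquad
\mathcal B=y\begin{pmatrix}0&\ee^{\ii\phi}\\\ee^{-\ii\phi}&0\end{pmatrix},
\qquad\phi=\theta-\theta',
\]
where
\[
u=\frac{\tau(SS')}{\tau(S)\tau(S')}-1,\qquad v=\frac{\tau(H^2SS')}{hh'},\qquad
y^2=\frac{(\alpha-\eta)(\alpha'-\eta)}{(\gamma+\eta)(\gamma'+\eta)},\quad y>0 .
\]
Clearly $v>0$. Also $u>0$, since $S$ and $S'$ are strictly decreasing functions of
the non-scalar $H^2$. The identity
$\alpha S+\alpha'S'=(\alpha+\alpha')(H^2+\alpha\alpha')SS'$ gives
\[
u+v=\frac{\gamma+\gamma'}{\alpha+\alpha'} .
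\]

Let $V$ be an alternating word in $a,b$ and $V'$ one in $a',b'$. By freeness,
$\EE(V^*\Delta V')$ vanishes unless the two words have the same pattern. In that
case it is obtained by applying the corresponding maps $\mathcal A,\mathcal B$ to
$\Delta$ in succession. For equal parameters,
$\|\mathcal A\|\|\mathcal B\|=y(u+v)<1$. This is the decay promised for
\eqref{eq:words}.

From now on let $\eta\leq\frac12$, and let $\xi=(\alpha,\theta)$ and $\xi'$ lie in
$\Xi=[1,2]\times[0,1]$. By compactness $h,r,u,v,y$ all lie in an interval $[c,C]$.
We have
\[
\frac{\mathrm d(\alpha\gamma)}{\mathrm d(\alpha^2)}
=\frac{\tau(S^2)}{\tau(S)^2}-1>0,\qquad
\frac{\mathrm d(\gamma/\alpha)}{\mathrm d(\alpha^2)}
=-\frac{\tau(H^2S^2)}{\alpha^4\tau(S)^2}<0 .
\]
So $|\mathrm d\log\gamma/\mathrm d\log\alpha|\leq1-c$, again by compactness.
Therefore
\[
y(u+v)\leq\Big(1-\frac\eta2\Big)
\frac{\cosh\big(\frac12\log(\gamma/\gamma')\big)}
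{\cosh\big(\frac12\log(\alpha/\alpha')\big)}
\leq1-c\,(\eta+|\alpha-\alpha'|^2).
\]
In particular $1-y(v-u)\geq2yu\geq c$. Hence
\[
\det(1-\mathcal A\mathcal B)
=\big(1-y(u+v)\big)\big(1-y(v-u)\big)+2yv(1-\cos\phi)
\geq c\,(\eta+|\xi-\xi'|^2).
\]
Summing over words,
$\EE(G^*\Delta G')=hh'(1+\mathcal B)(1-\mathcal A\mathcal B)^{-1}(1+\mathcal A)\Delta$.
For $\Delta=\operatorname{diag}(0,1)$, the lower right entry yields
\begin{equation}\label{eq:two}
\eta^2\,\tau(R_wR_{w'})\leq\frac C{\eta+|\xi-\xi'|^2}\,.
\end{equation}

\subsection{Counting}
Let $p_\xi=1_{[0,K\eta]}(|z-w|)$. By \eqref{eq:wegner}, the spectrum of $|z-w|$
above $K\eta$ contributes at most $2/(Kr)$ to $\eta\,\tau(R_w)=h$. Fix $K$ so large
that this is at most $h/2$ on $\Xi$. Then $\tau(p_\xi)\geq h\eta/2$. Also
$p_\xi\leq(1+K^2)\eta^2R_w$. By \eqref{eq:two}, the positive operator
$Q=\int_\Xi p_\xi\otimes p_\xi\dd\xi$ satisfies
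\[
\tau(Q)\geq c\eta^2,\qquad
\tau(Q^2)=\iint\tau(p_\xi p_{\xi'})^2\dd\xi\dd\xi'
\leq\iint\frac{C\eta^4\dd\xi\dd\xi'}{(\eta+|\xi-\xi'|^2)^2}\leq C\eta^3 .
\]
Since $T=(z-w)\otimes1-1\otimes(z-w)$, we have
$\|T(p_\xi\otimes p_\xi)\|\leq2K\eta$. So $\tau(QT^*T)\leq(2K\eta)^2\tau(Q)$. For
$E=1_{[0,4K\eta]}(|T|)$ this implies $\tau(Q(1-E))\leq\tau(Q)/4$. By
Cauchy--Schwarz,
\[
\tau(E)\geq\frac{\tau(QE)^2}{\tau(Q^2)}\geq\frac9{16}\,\frac{\tau(Q)^2}{\tau(Q^2)}
\geq c\,\eta .
\]
We may assume $K\geq1$. Taking $\eta=\varepsilon/(4K)$ proves Proposition
\ref{thm:Rdiag}. \qed

\end{document}
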